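\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}
\usepackage[left=1in,top=1in,right=1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}

\DeclareMathOperator{\slp}{sl}
\DeclareMathOperator{\twr}{twr}
\newcommand{\E}{\mathbb{E}}

\title{Monochromatic convex cliques in geometric graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g(K_n;q)$ be the least $N$ such that any $q$-coloring of the pairs of $N$ points in general position in the plane has a monochromatic set of $n$ points in convex position. Mubayi and Suk proved that, for fixed $q$, this number lies between $2^{\Omega(n)}$ and $2^{O(n^2\log n)}$. We improve both bounds, showing that for every fixed $q\ge 2$,
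$$2^{\Omega(n(\log\log n)^{1/8})}\le g(K_n;q)\le 2^{O(n(\log n)^{3q+1})}.$$
Thus $g(K_n;q)=2^{n^{1+o(1)}}$. On the other hand, although the Ramsey number and the Erd\H os--Szekeres number are both $2^{\Theta(n)}$, their common generalization is not, even for two colors.
\end{abstract}

\section{Introduction}

Two of the oldest quantitative questions of Ramsey theory go back to the same paper of Erd\H os and Szekeres \cite{es}. The first asks for the least number $f(n)$ of points in general position in the plane (no three on a line) that forces $n$ points in convex position. Erd\H os and Szekeres \cite{es,es2} showed that $2^{n-2}<f(n)\le 4^n$. Suk \cite{suk} proved that $f(n)=2^{n+o(n)}$, and the error term has since been reduced by Holmsen, Mojarrad, Pach, and Tardos \cite{hmpt} and by Hu, Shao, and Shen \cite{hss}. The second asks for the least number $r(K_n;q)$ of vertices of a complete graph that forces a monochromatic $K_n$ in every $q$-coloring of the edges. For fixed $q\ge2$ this number is also $2^{\Theta(n)}$ \cite{es,erdos}.

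Mubayi and Suk \cite{ms} proposed asking both questions at once. A \emph{geometric graph} is a graph whose vertices are points in general position in the plane, and it is \emph{convex} if these points are in convex position.

\begin{problem}\label{georam}
Estimate the least integer $g(K_n;q)$ such that every complete geometric graph on $g(K_n;q)$ vertices, with its edges colored by $q$ colors, contains a monochromatic convex complete subgraph on $n$ vertices.
\end{problem}

Applying the two classical theorems one after the other gives a double exponential upper bound. Mubayi and Suk removed one exponential, and proved that
\begin{equation}\label{old}
2^{\Omega(qn)}\le g(K_n;q)\le 2^{8qn^2\log(qn)}.
\end{equation}
They also studied the analogue $g(K_n^\ell;q)$ for $\ell$-uniform hypergraphs. For $\ell\ge3$ and $q\ge4$ they showed, with the help of an argument of Conlon, that it grows as $\twr_\ell(\Theta(n))$, just like the ordinary Ramsey number. (Here $\twr_1(x)=x$ and $\twr_{\ell+1}(x)=2^{\twr_\ell(x)}$.) For graphs, we know of no earlier improvement on the order of either exponent in (\ref{old}). Our first result brings the upper exponent down from quadratic to nearly linear.

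\begin{theorem}\label{upper}
For every $q\ge2$ there is a constant $C_q$ such that, for all $n\ge2$,
$$g(K_n;q)\le 2^{C_q\,n(\log n)^{3q+1}}.$$
\end{theorem}

In view of Theorem \ref{upper} and the results on hypergraphs, one would expect that $g(K_n;q)=2^{\Theta(n)}$. Our second result shows that this is false.

\begin{theorem}\label{lower}
There is an absolute constant $c>0$ such that, for all $q\ge2$ and all sufficiently large $n$,
$$g(K_n;q)> 2^{c\,qn(\log\log n)^{1/8}}.$$
\end{theorem}

\begin{corollary}
For fixed $q\ge 2$ we have $g(K_n;q)=2^{n^{1+o(1)}}$, while $g(K_n;q)^{1/n}\to\infty$.
\end{corollary}

The proof of the upper bound in (\ref{old}) selects one point at a time. We instead join two long monochromatic cups along an edge of intermediate slope. The idea of using Dilworth's theorem to find convex chains that can be joined comes from Suk \cite{suk}. Recording which cups and caps are available to a point as the slope varies is close in spirit to the lattice path arguments in \cite{mosh,bb,hss}, and \cite{hss} also proceeds by shrinking a parameter geometrically at a small cost in the number of points. To handle the colors we use dependent random choice (see \cite{fs}) and a lemma of Kleitman and Winston \cite{kw}. The point set in Theorem \ref{lower} is a variant of the one that Mubayi and Suk built for their geometric version of the Erd\H os--Hajnal stepping-up lemma \cite{ehr}. We permute the slopes of its levels, and color the pairs by bilinear forms.

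Logarithms are to base 2, except for $\ln$. Floors and ceilings are dropped where they play no role. The \emph{density} of a graph on a set $W$ is its number of edges inside $W$ divided by $\binom{|W|}{2}$.

\section{Proof of Theorem \ref{upper}}

We may assume that the points have distinct $x$-coordinates. Write $\slp(uv)$ for the slope of the line $uv$. The \emph{slopes of a set} are the slopes of all its pairs. If $u,v,w$ are in left-to-right order, then
\begin{equation}\label{between}
\slp(uw)\ \text{ lies strictly between }\ \slp(uv)\ \text{ and }\ \slp(vw).
\end{equation}
A set is a \emph{cup} (\emph{cap}) if the slopes of its consecutive pairs, read from left to right, increase (decrease). Cups and caps are in convex position, and sets with at most two points are both. We use two symmetries. Rotation by $180^\circ$ preserves slopes and exchanges cups with caps. Reflection in the $y$-axis negates slopes and preserves cups and caps.

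The following lemma allows us to pass between a graph and a random sample of its vertices.

\begin{lemma}\label{kw}
Let $0<\beta,\rho<1$, and let $\Gamma$ be a graph on $N$ vertices that has density at least $\rho$ on every set of at least $\beta N$ vertices. Let $v=\lceil\rho^{-1}\ln(1/\beta)\rceil$, and let $u\ge\max\{2e\beta M,\ v\log M+w\}$ be an integer. Then a uniformly random set of $M$ vertices contains an independent set of size $u+v$ with probability at most $2^{-w}$.
\end{lemma}

\begin{proof}
The Kleitman--Winston lemma (see \cite[Lemma 1]{sam}) states that such a graph has at most $\binom Nv\binom{\beta N}{u}$ independent sets of size $u+v$. Each lies in the random set with probability at most $(M/N)^{u+v}$. So the probability in question is at most $M^v(e\beta M/u)^u\le2^{-w}$.
\end{proof}

We prove Theorem \ref{upper} by induction on the number of colors, and for this we must allow uncolored pairs. A set is \emph{monochromatic} if all its pairs are colored and have the same color. Fix $q$, let $C$ be a large constant depending on $q$, and let $n$ be large in terms of $q$ and $C$. In this section, the constants in $O(\cdot)$ and $\Omega(\cdot)$ depend on $q$ only, and not on $C$. For $0\le r\le q$ put
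$$\Lambda=\log n,\qquad s_r=n^{5(q-r+1)},\qquad K_r=(C\Lambda)^{3r+1}.$$

\begin{proposition}\label{prop}
Let $0\le r\le q$ and $1\le m\le n$. Suppose that some pairs of a point set $V$ are colored with $r$ colors, and that any $s_r$ points of $V$ span a colored pair. If no monochromatic cup or cap has more than $m$ points, then $\log|V|\le 6qK_rm$.
\end{proposition}

Theorem \ref{upper} is the case $r=q$, $m=n$. For $r=0$ the proposition holds because $|V|<s_0$. From now on let $r\ge1$, assume the proposition for $r-1$, and write $K=K_r$ and $s=s_r$. By the multinomial bound for Ramsey numbers, with ``uncolored'' as an extra color,
\begin{equation}\label{ramsey}
\text{any $(s+qa)^{qa}$ points of $V$ contain a monochromatic set of size $a$.}
\end{equation}

A \emph{kind} $\kappa$ is a color together with one of the two shapes, cup or cap. A \emph{$\kappa$-set} is a monochromatic set of that color and shape; the empty set and singletons are $\kappa$-sets for all $\kappa$. Let $f_\kappa(Y)$ be the largest size of a $\kappa$-set in $Y$, and put
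$$\Phi(Y)=\sum_\kappa f_\kappa(Y),\qquad \omega(x)=K\Big(1+\frac{\log x}{\Lambda}\Big).$$
For nonempty $Y\subset V$ we have $2\le\Phi(Y)\le2qm$, and so $\omega(\Phi(Y))\le3K$. It therefore suffices to prove that
\begin{equation}\label{goal}
\log|Y|\le\omega(\Phi(Y))\,\Phi(Y)
\end{equation}
for all nonempty $Y\subset V$. Suppose that this fails, and replace $V$ by a minimal counterexample. Set
$$\Phi_0=\Phi(V),\quad J=\lceil1000q^2\Lambda\rceil,\quad k_i=\frac{\Phi_0}{(20q)^i},\quad b_i=\frac{Kk_i}{J},\quad \lambda_i=\frac{b_i}{10},\quad \omega_i=\omega(2^{-i}\Phi_0),$$
for $0\le i\le i^*$, where $i^*$ is the first index with $k_{i^*}<1$. In this range $K\le\omega_i\le3K$, $b_i=\Omega(\Lambda^3)$ and $b_i\le n^2$. By minimality,
\begin{equation}\label{size}
\omega_0\Phi_0<\log|V|\le\omega_0\Phi_0+1.
\end{equation}

We will construct a decreasing sequence of subsets of $V$. Roughly speaking, in the $i$th subset almost every pair has a slope so extreme that it can be attached to a monochromatic cup that is within $k_i$ of the longest. Once $k_i<1$, this will be absurd.

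To make this precise, fix a set $S\subset V$ and a number $b$. A function $\sigma:S\to[-\infty,\infty]$ is \emph{$(\kappa,a)$-high} if every $B\subset S$ with $|B|\ge2^{-b}|S|$, on which $\sigma>-\infty$, contains a $\kappa$-set $Q$ with $|Q|\ge a$ whose slopes are all at least $\max_Q\sigma$. Symmetrically, $\tau$ is \emph{$(\kappa,a)$-low} if every such $B$ on which $\tau<\infty$ contains a $\kappa$-set $Q$ with $|Q|\ge a$ whose slopes are all at most $\min_Q\tau$. A pair $uv$ is \emph{extreme} for $(\sigma,\tau)$ if
$$\slp(uv)\le\min\{\sigma(u),\sigma(v)\}\qquad\text{or}\qquad\slp(uv)\ge\max\{\tau(u),\tau(v)\}.$$
An \emph{$i$-frame} is a triple $(S,\sigma,\tau)$ with the following properties, where $b=b_i$.
\begin{enumerate}
\item[(F1)] $\log|S|\ge\log|V|-(b_0+\dots+b_{i-1})$.
\item[(F2)] $\log|Y|\le\log|S|-\omega_i(\Phi(S)-\Phi(Y))$ for every nonempty $Y\subset S$.
\item[(F3)] For every kind $\kappa$, the function $\sigma$ is $(\kappa,f_\kappa(S)-k_i)$-high and $\tau$ is $(\kappa,f_\kappa(S)-k_i)$-low.
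\item[(F4)] The pairs that are not extreme have density at most $2^{-3\lambda_i}$ on $S$.
\end{enumerate}
We start from the $0$-frame $S=V$, $\sigma\equiv\infty$, $\tau\equiv-\infty$. Here (F2) follows from minimality and (\ref{size}), and in (F3) we can take $Q$ to be empty.

Now fix an $i$-frame. Write $k,b,\lambda$ for $k_i,b_i,\lambda_i$, and put $M=2^\lambda$ and $h=\lfloor k\rfloor+1$. Since $K\Phi_0=Jb_0$, (F1) and (\ref{size}) give $\log|S|\ge100b$. In particular, every subset of $S$ of size at least $2^{-b}|S|$ is much larger than $s$. Let $T$ be a uniformly random $M$-subset of $S$.

\begin{lemma}\label{sample}
With probability at least $3/4$, all pairs of $T$ are extreme and $T$ contains no monochromatic cup or cap with $3h$ points.
\end{lemma}

\begin{proof}
By (F4), $T$ contains a pair that is not extreme with probability at most $1/20$. For a kind $\kappa$, let $\mathcal Q$ be the family of $\kappa$-sets of size $3h$ in $S$ all of whose pairs are extreme. It suffices to show that $T$ contains a member of $\mathcal Q$ with probability less than $1/(10q)$. Suppose not, so that $|\mathcal Q|\ge(|S|/M)^{3h}/(10q)$. By symmetry we may assume that $\kappa$-sets are cups.

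There are sets $Q_1,Q_2$ that are the first $h$ and the last $h$ points of at least $|\mathcal Q|/|S|^{2h}$ members of $\mathcal Q$. Let $B$ be the union of the middle thirds of these members. Then $|B|^h\ge|\mathcal Q|/|S|^{2h}$, so
$$|B|\ge\frac{|S|}{10qM^3}\ge2\cdot2^{-b}|S|.$$
Let $u$ be the last point of $Q_1$ and $w$ the first point of $Q_2$. For $v\in B$ the pair $uv$ is extreme and $\slp(vw)>\slp(uv)$. Hence $\slp(uv)\le\sigma(v)$ or $\slp(vw)\ge\tau(v)$.

Suppose that the first inequality holds for at least half of $B$. By (F3), these points contain a $\kappa$-set $Q$ with $|Q|\ge f_\kappa(S)-k$ and slopes at least $\max_Q\sigma$. Then $Q_1\cup Q$ is a $\kappa$-set with more than $f_\kappa(S)$ points, a contradiction. Otherwise the second inequality holds for at least half of $B$, and we get the same contradiction from $\tau$ and $Q_2$.
\end{proof}

If $i=i^*$, then $h=1$, and Lemma \ref{sample} gives $M$ points with no monochromatic triangle. By (\ref{ramsey}), $\lambda=O(\Lambda)$, contrary to $\lambda=\Omega(\Lambda^3)$. So there is no $i^*$-frame, and it remains to construct an $(i+1)$-frame from an $i$-frame when $k\ge1$.

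\medskip
\noindent\textbf{Thresholds and states.} Put $\gamma=k/J$, so that $b=K\gamma$. A nonempty set $X\subset S$ is a \emph{high $(\kappa,a)$-block at $\theta$} if each of its subsets of size at least $2^{-b}|X|$ contains a $\kappa$-set with at least $a$ points and all slopes at least $\theta$. \emph{Low} blocks are defined in the same way, with slopes at most $\theta$. Call $X$ \emph{small} if $\log|X|\le20qKk$.

We \emph{pack} a class of high blocks as follows. Let $\theta$ run through the slopes of $S$ in decreasing order. For each $\theta$, as long as the unused points contain a block of the class at $\theta$, remove one and give its points the value $\theta$. Points that are never used get the value $-\infty$. Low blocks are packed in increasing order of $\theta$, and unused points get the value $\infty$. For every kind $\kappa$ we define the following \emph{threshold functions} on $S$.
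\begin{itemize}
\item For $0\le j<J$, we obtain $\sigma_{\kappa,j}$ and $\tau_{\kappa,j}$ by packing the high and the low $(\kappa,f_\kappa(S)-j\gamma)$-blocks, respectively. We also set $\sigma_{\kappa,J}=\sigma$ and $\tau_{\kappa,J}=\tau$.
\item For $0\le j\le J$, we obtain $\hat\sigma_{\kappa,j}$ and $\hat\tau_{\kappa,j}$ by packing the small high and the small low $(\kappa,(j+1)\gamma)$-blocks, respectively.
\end{itemize}
There are $R=8r(J+1)=O(\Lambda)$ functions in this list. A function $\sigma_{\kappa,j}$ or $\hat\sigma_{\kappa,j}$ is \emph{on} at $(v,\theta)$ if $\theta$ is at most its value at $v$. A function $\tau_{\kappa,j}$ or $\hat\tau_{\kappa,j}$ is \emph{on} at $(v,\theta)$ if $\theta$ is at least its value at $v$. Otherwise the function is \emph{off}.

\begin{observation}\label{pack}
{\rm(a)} For $0\le j\le J$, the function $\sigma_{\kappa,j}$ is $(\kappa,f_\kappa(S)-j\gamma)$-high, and $\tau_{\kappa,j}$ is $(\kappa,f_\kappa(S)-j\gamma)$-low.

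{\rm(b)} Let $\theta$ be a slope of $S$. If a function obtained by packing is off at $(v,\theta)$ for all $v\in U$, then $U$ contains no block of the corresponding class at $\theta$.
\end{observation}

\begin{proof}
For $j=J$, part (a) is (F3). For $j<J$, a set $B$ of at least $2^{-b}|S|$ used points occupies at least a $2^{-b}$ fraction of one of the removed blocks, and (a) follows. In (b), the points of $U$ were still unused when the packing finished with $\theta$.
\end{proof}

The \emph{state} of $v$ at $\theta$ records which of the $R$ functions are on at $(v,\theta)$. Each function switches at most once as $\theta$ increases. So $v$ takes at most $R+1$ states, each on an interval of values of $\theta$. A pair $uv$ \emph{has state $p$} if both $u$ and $v$ have state $p$ at $\slp(uv)$. If their states there differ, the pair is \emph{split}.

For a state $p$, let $d_\kappa(p)$ be the least $j\gamma$ such that $\sigma_{\kappa,j}$ is on in $p$, or $\infty$ if there is none, and let $d(p)=\sum_\kappa d_\kappa(p)$. Define $d'(p)$ in the same way from the functions $\tau_{\kappa,j}$. We call $p$ a \emph{middle state} if
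$$k_{i+1}<\min\{d(p),d'(p)\}<\infty.$$
Put $\rho=1/(4s)$. The next lemma is the heart of the proof.

\begin{lemma}\label{middle}
For every middle state $p$ there is a color $c(p)$ such that the pairs of state $p$ and color $c(p)$ have density less than $\rho$ on every $W\subset S$ with $|W|\ge2^{-\lambda}|S|$.
\end{lemma}

\begin{proof}
Suppose that for every color $c$ there is a set $W_c$ with $|W_c|\ge2^{-\lambda}|S|$ on which the pairs of state $p$ and color $c$ have density at least $\rho$. Write $d_\kappa,d,d'$ for $d_\kappa(p),d(p),d'(p)$. By symmetry assume that $d\le d'$. Then $k/(20q)<d\le2qk$.

\medskip
\noindent\emph{Step 1. If $d_\kappa=j\gamma$, then $\hat\tau_{\kappa,j}$ is off in $p$.}

Suppose that it is on. By symmetry, let $\kappa$ consist of the color $c$ and the shape cup, and write $W=W_c$. Call $v\in W$ a \emph{neighbor} of $u\in W$ if $v$ lies to the right of $u$ and the pair $uv$ has state $p$ and color $c$. The set $A$ of points of $W$ with at least $\rho|W|/4$ neighbors has size at least $\rho|W|/5$. The function $\hat\tau_{\kappa,j}$ is finite on $A$, so $A$ is covered by the blocks removed in its packing. For one of these blocks $X$, the set $A_0=A\cap X$ satisfies
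$$|A_0|\ge|X||A|/|S|\ge2^{-b/4}|X|.$$

Let $a=\lceil(j+1)\gamma\rceil\le3k$, and call an $a$-subset of $A_0$ \emph{bad} if it has fewer than $2^{-b}|S|$ common neighbors. Pick $t=\lfloor b/(4\log(4/\rho))\rfloor$ points of $W$ independently and uniformly at random. Let $A_1$ be the set of points of $A_0$ that have all of them as neighbors. Then
$$\E|A_1|\ge(\rho/4)^t|A_0|\ge2^{-b/2}|X|.$$
Since $X$ is small, the expected number of bad subsets of $A_1$ is at most
$$|X|^a\,2^{-(b-\lambda)t}\le2^{60qKk^2-bt/2}\le2^{-b}.$$
Here we used $bt=\Omega(b^2/\Lambda)=\Omega(K^2k^2/\Lambda^3)=\Omega(\Lambda Kk^2)$. Fix a good outcome and delete one point from each bad subset. This leaves at least $2^{-b}|X|$ points of $X$ with no bad subset. As $X$ is a block, these points contain a $\kappa$-set $Q_1$ of size $a$ whose slopes are at most the value of $\hat\tau_{\kappa,j}$ on $X$.

The set $B$ of common neighbors of $Q_1$ has at least $2^{-b}|S|$ points. Both $\hat\tau_{\kappa,j}$ and $\sigma_{\kappa,j}$ are on in $p$, so
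$$\hat\tau_{\kappa,j}(u)\le\slp(uv)\le\sigma_{\kappa,j}(v)\qquad\text{for all }u\in Q_1,\ v\in B.$$
By Observation \ref{pack}(a), $B$ contains a $\kappa$-set $Q_2$ with $|Q_2|\ge f_\kappa(S)-j\gamma$ and slopes at least $\max_{Q_2}\sigma_{\kappa,j}$. Then $Q_1\cup Q_2$ is a $\kappa$-set with more than $f_\kappa(S)$ points, a contradiction.

\medskip
\noindent\emph{Step 2. Many points have state $p$ at the same slope.}

Let $W$ be any of the sets $W_c$. For each $v\in W$, consider the slopes of $S$ at which $v$ has state $p$. They form an interval in the ordered set of slopes of $S$. At least $\rho\binom{|W|}2$ pairs of these intervals meet, and when two intervals meet, one contains the least element of the other. So there are a slope $\theta$ of $S$ and a set $U$ with
$$|U|\ge\rho(|W|-1)/2\ge2^{-b}|S|$$
such that every point of $U$ has state $p$ at $\theta$.

Write $u\prec v$ if $u$ is to the left of $v$ and $\slp(uv)\le\theta$. By (\ref{between}) this is a partial order. Dilworth's theorem \cite{dil} gives nonempty sets $X,Y\subset U$, the slopes of $X$ being at most $\theta$ and those of $Y$ greater than $\theta$, such that
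\begin{equation}\label{dilworth}
\log|X|+\log|Y|\ge\log|U|\ge\log|S|-b.
\end{equation}

\medskip
\noindent\emph{Step 3. The sets $X$ and $Y$ are too small for (\ref{dilworth}) to hold.}

If $d_\kappa=j\gamma>0$, then $\sigma_{\kappa,j-1}$ is off in $p$. By Observation \ref{pack}(b), every nonempty subset of $Y$ then has a further subset, of relative size at least $2^{-b}$, on which $f_\kappa<f_\kappa(S)-d_\kappa+\gamma$. This is trivially true when $d_\kappa=0$. Doing this for each kind in turn, we find $Y'\subset Y$ with $|Y'|\ge2^{-2qb}|Y|$ and $\Phi(Y')\le\Phi(S)-d+2q\gamma$. Hence, by (F2),
\begin{equation}\label{Y}
\log|Y|\le\log|S|-\omega_i(d-2q\gamma)+2qb.
\end{equation}

\medskip
\noindent\emph{Case 1.} Suppose that $d+2q\gamma\le\frac23\,2^{-i}\Phi_0$. Let $X_0$ be a largest small subset of $X$. By Step 1 and Observation \ref{pack}(b), the same procedure gives $X'\subset X_0$ with $|X'|\ge2^{-2qb}|X_0|$ and $\Phi(X')\le d+2q\gamma$. Then $X'\ne V$, so (\ref{goal}) holds for $X'$. Moreover $\omega(\Phi(X'))\le\omega_i-K/(2\Lambda)$, because $\log(3/2)>1/2$. Thus
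$$\log|X_0|\le\Big(\omega_i-\frac K{2\Lambda}\Big)(d+2q\gamma)+2qb.$$
The right side is less than $20qKk-1$, so in fact $X_0=X$. Adding (\ref{Y}), and using $\omega_i\gamma\le3b$, we get
$$\log|X|+\log|Y|\le\log|S|-\frac{Kd}{2\Lambda}+16qb.$$
But $Kd/(2\Lambda)\ge bJ/(40q\Lambda)\ge25qb$, which contradicts (\ref{dilworth}).

\medskip
\noindent\emph{Case 2.} Suppose that $d+2q\gamma>\frac23\,2^{-i}\Phi_0$. Since $d+2q\gamma\le3qk_i$, this forces $i=0$. Then $d'\ge d\ge0.6\Phi_0$, and $d'$ is finite because $\tau\equiv-\infty$. The argument for (\ref{Y}) applies equally to $X$, with $d'$ in place of $d$. Adding the two bounds and using (\ref{size}), we get
\begin{align*}
\log|X|+\log|Y|&\le2\log|S|-\omega_0(1.2\Phi_0-4q\gamma)+4qb\\
&\le\log|S|+1-0.2K\Phi_0+16qb.
\end{align*}
As $K\Phi_0=Jb$, this again contradicts (\ref{dilworth}).
\end{proof}

A middle state thus behaves as if there were only $r-1$ colors, and we can apply the induction hypothesis to it. Put $\mu=b/(6000\Lambda)$.

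\begin{lemma}\label{clean}
With probability at least $1/2$, the set $T$ has a subset of size at least $2^{-\mu}M$ in which every pair is extreme, is not split, and does not have a middle state.
\end{lemma}

\begin{proof}
For a middle state $p$, let $\Gamma_p$ be the graph of all colored pairs of $S$ other than those of state $p$ and color $c(p)$. Let $W\subset S$ have at least $2^{-\lambda}|S|$ points. By Tur\'an's theorem the colored pairs have density at least $1/(2s)=2\rho$ on $W$, so by Lemma \ref{middle} the graph $\Gamma_p$ has density at least $\rho$ on $W$. Apply Lemma \ref{kw} with $\beta=2^{-\lambda}$ and $w=n$, recalling that $\lambda\le n^2/10$. With probability at least $1-2^{R-n}\ge3/4$, no $\Gamma_p$ has an independent set of size $n^5s=s_{r-1}$ in $T$. Assume this, together with the conclusion of Lemma \ref{sample}. We claim that there is an $H$ with $\log H=O(K_{r-1}k)$ such that
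\begin{enumerate}
\item[(i)] every cup or cap in $T$ has at most $H$ points, and
\item[(ii)] every $Z\subset T$ all of whose pairs have the same middle state $p$ has at most $H$ points.
\end{enumerate}
Indeed, (i) follows from (\ref{ramsey}) with $a=3h\le6k$, since $K_{r-1}\ge\Lambda$. For (ii), erase the color $c(p)$. Any $s_{r-1}$ points of $Z$ still span a colored pair, so Proposition \ref{prop} for $r-1$ colors applies with $m=\min\{3h,n\}$.

We first remove the split pairs. For each threshold function, form the graph of pairs $uv$, with $u$ to the left of $v$, such that at $\slp(uv)$ the function is on for $u$ and off for $v$. Form a second graph with ``on'' and ``off'' exchanged. Every split pair lies in one of these $2R$ graphs. Along a left-to-right path in one of them, the function switches in the same way at every inner vertex between the incoming and the outgoing slope. So the slopes are monotone, and the path is a cup or a cap. Label each point of $T$ by the number of vertices of a longest such path in $T$ ending at it, for each of the $2R$ graphs. By (i), this partitions $T$ into at most $H^{2R}$ parts, none of which contains a split pair.

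Within one part, having state $p$ is transitive. To see this, let $u,v,w$ be in left-to-right order, and let $uv$ and $vw$ have state $p$. Fix a threshold function. The slopes at which it has the status prescribed by $p$ form a half-line for $u$, and a half-line pointing in the same direction for $w$. These contain $\slp(uv)$ and $\slp(vw)$, respectively. By (\ref{between}), one of them contains $\slp(uw)$. As $uw$ is not split, both do. Hence $uw$ has state $p$.

By (ii), a left-to-right path inside a part whose edges have the same middle state $p$ therefore has at most $H$ vertices. Label each point $v$ by the list of middle states $p$ that it takes, each accompanied by the number of vertices of a longest such path ending at $v$. There are at most $(2^RH+1)^{R+1}$ labels, and two points of a part with the same label do not form a pair with a middle state. The logarithm of the total number of classes is
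$$O(R\log H+R^2)=O(\Lambda K_{r-1}k).$$
On the other hand, $\mu=Kk/(6000\Lambda J)=\Omega(C^3\Lambda K_{r-1}k)$. So if $C$ is large enough, there are at most $2^\mu$ classes, and the largest one is the required subset.
\end{proof}

\noindent\textbf{The next frame.} Define
$$\sigma'=\min_\kappa\ \max_{j\gamma\le k_{i+1}}\sigma_{\kappa,j},\qquad\tau'=\max_\kappa\ \min_{j\gamma\le k_{i+1}}\tau_{\kappa,j},$$
and let $\Gamma$ be the graph of pairs of $S$ that are not extreme for $(\sigma',\tau')$. If a pair is extreme for $(\sigma,\tau)$ and has a state $p$, then $\min\{d(p),d'(p)\}$ is finite. If moreover $p$ is not a middle state, this minimum is at most $k_{i+1}$, and the pair is extreme for $(\sigma',\tau')$. So by Lemma \ref{clean}, with probability at least $1/2$ the set $T$ contains an independent set of $\Gamma$ of size at least $2^{-\mu}M$.

It follows that $\Gamma$ has density less than $2^{-\lambda/2}$ on some set $S_1$ with $|S_1|\ge2^{-2\mu}|S|$. Indeed, otherwise Lemma \ref{kw} would apply with $\beta=2^{-2\mu}$, density $2^{-\lambda/2}$, $u=\lceil2^{-\mu-2}M\rceil$ and $w=4$. Since $5\le\mu\le\lambda/10$, we would have $u+v<2^{-\mu}M$, a contradiction.

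Let $S'$ maximize $\log|Y|-\omega_{i+1}\Phi(Y)$ over all nonempty $Y\subset S_1$. Put $x=\log(|S|/|S'|)$ and $D=\Phi(S)-\Phi(S')$. By (F2), $x\ge\omega_iD$. Comparing $S'$ with $S_1$ gives $x\le2\mu+\omega_{i+1}D$. Since $\omega_i-\omega_{i+1}=K/\Lambda$, we obtain
$$x\le\frac{2\mu\,\omega_i}{\omega_i-\omega_{i+1}}\le6\Lambda\mu=\frac b{1000}.$$

We check that $S'$, with the restrictions of $\sigma'$ and $\tau'$, is an $(i+1)$-frame. Property (F1) holds because $x\le b$, and (F2) holds by the choice of $S'$. For (F4), the density of $\Gamma$ on $S'$ is at most $2^{-\lambda/2+2x+1}\le2^{-3\lambda_{i+1}}$. For (F3), fix $\kappa$ and a set $B\subset S'$ with $|B|\ge2^{-b_{i+1}}|S'|$ on which $\sigma'>-\infty$. For some $j$ with $j\gamma\le k_{i+1}$, we have $\sigma_{\kappa,j}\ge\sigma'$ on at least $|B|/(J+1)\ge2^{-b}|S|$ points of $B$. By Observation \ref{pack}(a), these points contain a $\kappa$-set $Q$ with $|Q|\ge f_\kappa(S')-k_{i+1}$ and slopes at least $\max_Q\sigma'$. The argument for $\tau'$ is symmetric.

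Hence an $i^*$-frame exists, which we have seen to be impossible. This proves Proposition \ref{prop} and Theorem \ref{upper}. \hfill$\square$

\section{A lower bound construction for geometric graphs}

The points of our construction are the $0$--$1$ vectors indexed by a set of \emph{levels}. The levels carry two linear orders, \emph{height} and \emph{position}. The slope of a pair of points is essentially the position of the highest level at which they differ, so a cup or cap uses each level at most once. We define a family of matchings on the levels, and a coloring under which a monochromatic cup or cap cannot use both ends of many edges of any one matching. We begin with the levels and the matchings.

\medskip
\noindent\textbf{Levels.} Let $T$ be a large integer. For $1\le j\le2T$ put
$$m_j=2^{4T5^j},\qquad u_j=m_1\cdots m_{j-1},\qquad k_j=Tm_1\cdots m_j,$$
and let $k_0=T$ and $L=k_{2T}$. Then $k_{j-1}\le Tm_j^{1/4}$, $\log L\le2^{5T}$, and $4u_j$ divides $m_{j+1}$.

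A \emph{level} is a tuple $(t,z_1,\dots,z_{2T})$ with $0\le t<T$ and $0\le z_j<m_j$. There are $L$ levels. We order them by \emph{position} lexicographically according to $(z_{2T},\dots,z_1,t)$. A \emph{$j$-window} is the set of $k_j$ levels with given values of $z_{j+1},\dots,z_{2T}$. It is an interval in the position order.

In stages $j=1,\dots,2T$ we give each level a new coordinate $y_j$, so that $(t,y_1,\dots,y_j)$ takes every possible value exactly once in each $j$-window. Regard $y_{<j}=(y_1,\dots,y_{j-1})$ as an integer in $[0,u_j)$, using the lexicographic order. A \emph{$j$-class} is the set of levels in a $j$-window with given values of $t$ and $y_{<j}$. It has $m_j$ elements, one for each value of $z_j$. At stage $j$, we define $y_j$ on each $j$-class by an independent, uniformly random bijection onto $\{0,\dots,m_j-1\}$. We then order all levels by \emph{height} lexicographically according to $(t,y_1,\dots,y_{2T})$.

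\medskip
\noindent\textbf{Matchings.} Let $1\le j<2T$. In each $(j+1)$-window, group the $j$-windows into $m_{j+1}/2$ consecutive pairs. Give each pair a fixed \emph{shift} $\sigma\in\{0,\dots,2u_j-1\}$, so that each value is used for exactly $m_{j+1}/(4u_j)$ of these pairs. Let $(W,W')$ be such a pair, with $W$ before $W'$. Its \emph{$j$-matching} joins a level of $W$ with coordinates $(t,y_{<j},y_j)$ to a level of $W'$ with coordinates $(t',y'_{<j},y'_j)$ whenever
\begin{equation}\label{match}
t<t',\qquad t+t'=j,\qquad y_{<j}+y'_{<j}=\sigma,\qquad y_j+y'_j=m_j-1.
\end{equation}
This matching reverses height: of two edges, the one that is higher in $W$ is lower in $W'$.

\begin{lemma}\label{levels}
Let $\varepsilon=3T^{-1/8}$. If $T$ is large, the bijections can be chosen so that the following hold.
\begin{enumerate}
\item[(a)] For $j\ge1$, a sequence of distinct levels in a $j$-window that is monotone in both position and height has at most $3k_{j-1}\sqrt{m_j}$ terms.
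\item[(b)] For every set $P$ of at least $\varepsilon L$ levels, there are a $j$ and a $j$-matching that has at least $k_j/T$ edges inside $P$.
\end{enumerate}
\end{lemma}

\begin{proof}
A random permutation of $m$ elements has a monotone subsequence of length $\ell=\lceil3\sqrt m\rceil$ with probability at most $2\binom m\ell/\ell!\le2e^{-\sqrt m/2}$. There are at most $2TL$ classes, and $\sqrt{m_j}\ge2^{10T}$. So with probability at least $3/4$, none of the permutations $z_j\mapsto y_j$ has such a subsequence. A $j$-window consists of $k_{j-1}$ classes, so (a) follows.

For (b), fix $P$ with $|P|\ge\varepsilon L$. Let $\xi_j$ be the total number of edges of $j$-matchings inside $P$. We show that
\begin{equation}\label{many}
\Pr\Big[\sum_j\xi_j<L\Big]\le2e^{-2L}.
\end{equation}
This suffices. We can take a union bound over the at most $2^L$ sets $P$. If $\sum_j\xi_j\ge L$, then some $\xi_j$ is at least $L/(2T)$, and there are only $L/(2k_j)$ matchings at stage $j$.

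Norms below refer to the uniform probability measure on levels, and sums over $j$ run from $1$ to $2T-1$. An \emph{array} of stage $j$ is the set of levels in a $(j+1)$-window with given $t$ and $y_{<j}$. It has $m_{j+1}$ rows, which are $j$-classes, and $m_j$ columns, which are $(j+1)$-classes. Let $F_j$ be the function assigning to each level the proportion of its $j$-class that lies in $P$. Let $G_j$ assign to each level the proportion of its array of stage $j$ that lies in $P$. Both are determined before stage $j$. Since $G_j$ is a conditional expectation of both $F_j$ and $F_{j+1}$, we have
$$\|F_j-G_j\|_2^2=\|F_j\|_2^2-\|F_{j+1}\|_2^2+\|F_{j+1}-G_j\|_2^2,$$
and hence
\begin{equation}\label{energy}
\sum_j\|F_j-G_j\|_2^2\le1+\sum_j\|F_{j+1}-G_j\|_2^2.
\end{equation}

\medskip
\noindent\emph{Step 1. The last sum in (\ref{energy}) is at most $3$, except with probability $e^{-2L}$.}

Condition on the stages before $j$. View an array as a $0$--$1$ matrix recording membership in $P$, with $a=m_{j+1}$ rows and $m=m_j$ columns, and let $\alpha$ be the mean of its entries. At stage $j$ the rows are permuted independently at random. The array contributes $a\sum\Delta^2$ to $L\|F_{j+1}-G_j\|_2^2$, where the sum is over the columns and $\Delta$ is the mean of the column minus $\alpha$.

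A random row with $\ell$ ones is distributed as a row of independent Bernoulli variables of mean $\ell/m$, conditioned on having $\ell$ ones. This event has probability at least $1/(m+1)$. When all the entries are independent, Hoeffding's inequality \cite{hoef} gives $\Pr[a\Delta^2\ge x]\le2e^{-2x}$, and so $\E\exp(a\Delta^2)\le3$ for each column. For the permuted matrix we conclude that
$$\E\exp\Big(a\sum\Delta^2\Big)\le(m+1)^a\,3^m\le e^{am/(2T)}.$$
The arrays are independent, so the conditional expectation of $\exp(L\|F_{j+1}-G_j\|_2^2)$ is at most $e^{L/(2T)}$. Taking the stages in turn, we get $\E\exp(L\sum_j\|F_{j+1}-G_j\|_2^2)\le e^L$. Now apply Markov's inequality.

\medskip
\noindent\emph{Step 2. Let $\mu_j$ be the expectation of $\xi_j$ given the stages before $j$. Then $\sum_j\xi_j\ge\frac12\sum_j\mu_j-2L$, except with probability $e^{-2L}$.}

The first three conditions in (\ref{match}) pair up some of the $j$-classes. The last condition joins each such pair by an independent, uniformly random perfect matching. If $F_j$ takes the values $\alpha$ and $\alpha'$ on the two classes, the number $\xi$ of these edges inside $P$ is hypergeometric with mean $m_j\alpha\alpha'$. Expectations of convex functions of a sample sum are no larger without replacement than with replacement \cite[Theorem 4]{hoef}. Therefore
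$$\E e^{-\xi}\le(1-\alpha'+\alpha'/e)^{m_j\alpha}\le e^{-m_j\alpha\alpha'/2}.$$
It follows that $\E\exp(\sum_j(\mu_j/2-\xi_j))\le1$, and we apply Markov's inequality again.

\medskip
\noindent\emph{Step 3. If the conclusion of Step 1 holds, then $\sum_j\mu_j\ge7\sqrt T\,L$.}

We have $\mu_j=m_j\sum F_j(A)F_j(A')$, where the sum is over the paired classes $A,A'$. Replacing $F_j$ by $G_j$ changes this by at most $L\|F_j-G_j\|_1$. In a given $(j+1)$-window, the value of $G_j$ depends only on $(t,y_{<j})$. Also, each pair of values $(y_{<j},y'_{<j})$ satisfies the third condition in (\ref{match}) for exactly $m_{j+1}/(4u_j)$ of the pairs $(W,W')$. Let $\phi(t)$ be the proportion of $P$ among the levels of this window with first coordinate $t$. After the replacement, the window contributes
$$m_j\cdot\frac{m_{j+1}}{4u_j}\cdot u_j^2\sum_{\substack{t<t'\\t+t'=j}}\phi(t)\phi(t')=\frac{k_{j+1}}{4T}\sum_{\substack{t<t'\\t+t'=j}}\phi(t)\phi(t').$$

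Let $g_{tt'}$ be the proportion of all $z=(z_1,\dots,z_{2T})$ for which both $(t,z)$ and $(t',z)$ lie in $P$. The corresponding proportion within one window is at most $\min\{\phi(t),\phi(t')\}$. So by convexity, the average of $\phi(t)\phi(t')$ over all $(j+1)$-windows is at least $g_{tt'}^2$. By the Cauchy--Schwarz inequality, $\sum_{t,t'}g_{tt'}\ge\varepsilon^2T^2$, and then $\sum_{t<t'}g_{tt'}^2\ge(\varepsilon^4T^2-T)/2$. Finally, (\ref{energy}) and Step 1 give $\sum_j\|F_j-G_j\|_1\le\sqrt{2T\cdot4}\le3\sqrt T$. Each pair $t<t'$ occurs for exactly one $j$, so
$$\frac1L\sum_j\mu_j\ge\frac{\varepsilon^4T-1}8-3\sqrt T=\frac{81\sqrt T-1}8-3\sqrt T\ge7\sqrt T.$$
Steps 1--3 together give (\ref{many}).
\end{proof}

We can now define the points and their coloring.

\begin{lemma}\label{construction}
For large $T$ and every $N\ge1$, there is a two-colored complete geometric graph on $2^{NL}$ vertices with no monochromatic cup or cap on $\varepsilon NL+1$ or more points.
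\end{lemma}

\begin{proof}
Let $\mathcal L$ be the union of $N$ disjoint copies of the system of levels from Lemma \ref{levels}. Choose bijections $\pi,\eta:\mathcal L\to\{1,\dots,NL\}$ that extend the position and the height order of each copy, respectively, with each copy occupying an interval of positions. For $x\in\{0,1\}^{\mathcal L}$, place a point at
$$\sum_{i\in\mathcal L}x_i\,A^{\eta(i)}\,(1,\pi(i)),$$
where $A$ is very large. Perturb these points slightly into general position, and identify each point with its vector. For $x\ne y$, let $\delta(x,y)$ be the highest level at which $x$ and $y$ differ. Then $\slp(xy)$ is within $1/4$ of $\pi(\delta(x,y))$, and the point with a $1$ at level $\delta(x,y)$ lies to the right of the other.

For a level $w$, let $E_w$ be the union, over all $j$, of the $j$-matching on the pair of $j$-windows that contains $w$. Define a symmetric bilinear form on $\mathbb F_2^{\mathcal L}$ by
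$$\beta_w(x,y)=\sum_{\{e,e'\}\in E_w}(x_ey_{e'}+x_{e'}y_e).$$
We give the pair $xy$ the color $\beta_{\delta(x,y)}(x,y)$.

Suppose that $x^0,\dots,x^m$ is a monochromatic cup or cap with $m\ge\varepsilon NL$. We list it from left to right or from right to left, so that the slopes increase. Put $\delta_\ell=\delta(x^{\ell-1},x^\ell)$. Then $\delta_\ell\ne\delta_{\ell+1}$, since otherwise $x^\ell$ would have both a $0$ and a $1$ at that level. Hence $\pi(\delta_1)<\dots<\pi(\delta_m)$, and $P=\{\delta_1,\dots,\delta_m\}$ has at least $\varepsilon L$ levels in one of the copies. By Lemma \ref{levels}(b), some $j$-matching, on a pair $(W,W')$, has at least $k_j/T$ edges inside $P$.

For each such edge $ii'$, with $i\in W$ and $i'\in W'$, define its \emph{top} to be the highest level of $P$ with position in $[\pi(i),\pi(i')]$. A top in $W$ is higher than all later levels of $P\cap W$, and a top in $W'$ is higher than all earlier levels of $P\cap W'$. So the tops form two monotone sequences, and by Lemma \ref{levels}(a) there are at most $6k_{j-1}\sqrt{m_j}$ of them. Some level $w\in W\cup W'$ is therefore the top of at least
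$$\frac{k_j}{6Tk_{j-1}\sqrt{m_j}}=\frac{\sqrt{m_j}}{6T}\ge2k_{j-1}+2$$
edges. At most one of these contains $w$. Let $i_1i'_1,\dots,i_ni'_n$ be the others, where for the rest of this proof $n$ denotes their number, so that $n>2k_{j-1}$. Order them so that $i_1,\dots,i_n\in W$ increase in height. Then $i'_1,\dots,i'_n$ decrease in height.

For $i=\delta_\ell\in P$, let $v(i)=x^{\ell-1}+x^\ell\in\mathbb F_2^{\mathcal L}$. The highest nonzero coordinate of $v(i)$ is $i$. We compute the $n\times n$ matrix $\big(\beta_w(v(i_a),v(i'_b))\big)_{a,b}$ in two ways.

First, it is zero. Let $i_a=\delta_\ell$ and $i'_b=\delta_{\ell'}$. The level $w$ is the highest of $\delta_\ell,\dots,\delta_{\ell'}$, and it is neither the first nor the last of them. Hence $\delta(x,y)=w$ for all $x\in\{x^{\ell-1},x^\ell\}$ and $y\in\{x^{\ell'-1},x^{\ell'}\}$. These four pairs have the same color, so the four values $\beta_w(x,y)$ sum to zero. Their sum is $\beta_w(v(i_a),v(i'_b))$.

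Second, write $\beta_w=\beta^-+\beta^+$, where $\beta^-$ comes from the matchings of stages less than $j$, and $\beta^+$ from the rest. The form $\beta^-$ is zero if $j=1$. Otherwise it involves only the levels of one pair of $(j-1)$-windows. In either case its rank is at most $2k_{j-1}$.

Now let $a\le b$, and consider a nonzero term $v(i_a)_e\,v(i'_b)_{e'}$ of $\beta^+(v(i_a),v(i'_b))$. Then $e$ is no higher than $i_a$, and $e'$ is no higher than $i'_b$, which in turn is no higher than $i'_a$. Writing $t(\cdot)$ for the first coordinate of a level, we get
$$t(e)+t(e')\le t(i_a)+t(i'_a)=j.$$
By (\ref{match}), the edge $ee'$ must belong to stage $j$, and $t(e)=t(i_a)<t(i'_a)=t(e')$. Thus $e\in W$ and $e'\in W'$. Since the matching reverses height, $e=i_a$ and $e'=i'_a$, which forces $a=b$. Conversely, for $a=b$ this term equals $1$. So the matrix of $\beta^+$ is triangular with ones on the diagonal, and it has rank $n>2k_{j-1}$. It cannot be cancelled by the matrix of $\beta^-$, a contradiction.
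\end{proof}

\noindent\textbf{Proof of Theorem \ref{lower}.} Given a large $n$, let $T=\lfloor\frac15\log\log n\rfloor$, so that $L\le n$, and let $N=\lfloor n/(2\varepsilon L)\rfloor\ge1$. Any $n$ points in convex position contain a cup or a cap with at least $n/2+1\ge\varepsilon NL+1$ points. Lemma \ref{construction} therefore gives
$$\log g(K_n;2)>NL\ge\frac n{4\varepsilon}=\frac{nT^{1/8}}{12}.$$
For more colors we use the product construction of Mubayi and Suk \cite{ms}. Replace each point by a tiny copy of the two-colored example, using two new colors inside the copies and the old colors between them. A monochromatic set either lies in one copy, or meets each copy at most once. In the latter case it has the same order type as the corresponding set of original points. So no monochromatic convex set of size $n$ is created. With $\lfloor q/2\rfloor$ factors we obtain $\log g(K_n;q)>\lfloor q/2\rfloor\,nT^{1/8}/12$. \hfill$\square$

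\section{Concluding remarks}

For fixed $q\ge2$, the bounds on $\log g(K_n;q)$ now stand as follows.

\medskip
\begin{center}
\renewcommand*\arraystretch{1.6}
\begin{tabular}{|c|c|c|}
\hline
 & lower bound & upper bound\\\hline
Mubayi and Suk \cite{ms} & $\Omega(n)$ & $O(n^2\log n)$\\
Theorems \ref{upper} and \ref{lower} & $\Omega(n(\log\log n)^{1/8})$ & $O(n(\log n)^{3q+1})$\\\hline
\end{tabular}
\end{center}
\medskip

\noindent In particular, the formula $g(K_n^\ell;q)=\twr_\ell(\Theta(n))$, which holds for $\ell\ge3$ and $q\ge4$, fails at $\ell=2$ for every $q\ge2$.

\medskip
\noindent\textbf{The remaining gap.} We have not determined the order of the factor by which $\log g(K_n;q)$ exceeds $n$. The upper bound loses a factor of order $\log^3n$ each time a color is removed. The construction has only $\Theta(\log\log n)$ stages, because each matching must be polynomially larger than the previous one for the rank argument to work.

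\begin{problem}
Is $g(K_n;2)\le2^{n(\log\log n)^{O(1)}}$?
\end{problem}

\noindent\textbf{Higher dimensions.} Let $g_d(K_n;q)$ be the analogous number for points in general position in $\mathbb R^d$. As observed in \cite{ms}, a generic projection to the plane gives $g_d(K_n;q)\le g(K_n;q)$. Theorem \ref{upper} therefore holds in every dimension $d\ge2$, with the same constant. Our lower bound applies only in the plane.

\end{document}
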